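# The positive frequency theorem for every anti-self-dual Poincaré–Einstein four-manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biquard proved that, near the round metric, the conformal infinities of self-dual Einstein metrics on the 4-ball form a submanifold tangent to the tensors of positive frequency. We prove such a theorem at every anti-self-dual Poincaré–Einstein metric on every four-manifold, with no assumption of smallness, symmetry or topology. At a convex cocompact hyperbolic manifold $\Gamma\backslash\mathbb H^4$, we show that LeBrun's decomposition into positive and negative frequencies holds with linear bounds if and only if $H^2(\Gamma;\mathfrak{so}(4,1))=0$. On $S^3$, the metrics of positive Yamabe type that bound an anti-self-dual Einstein ball form a closed embedded submanifold.

## 1. Introduction

Let $X$ be a compact connected oriented 4-manifold with interior $X^\circ$ and boundary $Y\ne\emptyset$. A metric $g$ on $X^\circ$ is *Poincaré–Einstein* (PE) if $\operatorname{Ric}g=-3g$ and $\bar g=x^2g$ is a smooth metric on $X$ for a boundary defining function $x$. The conformal class of $\gamma=\bar g|_{TY}$ is its *conformal infinity*. The metric is *anti-self-dual* (ASD) if $W^+=0$.

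We orient $Y$ with the inward normal first. Reversing the orientation of $X$ turns our statements into statements about self-dual metrics with the usual boundary orientation.

### Previous results

LeBrun [L1] showed that every real-analytic conformal 3-manifold bounds an ASD Einstein metric on a collar. Global fillings are obstructed [H2, GMT]. LeBrun's positive frequency conjecture [L2] says that a metric near the round metric $\gamma$ of $S^3$ can be written $\gamma+h_++h_-$, where $\gamma+h_+$ and $\gamma+h_-$ bound Einstein metrics of opposite duality on the ball. Biquard [B2] proved this by twistor theory. He showed that the two fillable loci are submanifolds near the round metric, with complementary tangent spaces modulo gauge. His proof uses the circle action on the model twistor space and harmonic analysis on $SO(4)$.

Away from hyperbolic space, the constructions of Pedersen [P], Hitchin [H1], Calderbank–Singer [CS], Li–Liu [LL] and Chang–Liu [CL] give large families of examples, all with a continuous symmetry. Singer has lectured on a gauge-theoretic approach to the problem on general manifolds, joint with Fine and Mazzeo [Si]. I know of no written account of that work, and it may overlap with Theorem A(2) below.

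### Results

Fix an ASD PE metric $g$ and a representative $\gamma$ of its conformal infinity. Take $x$ to be the associated geodesic defining function near $Y$. Fix $\alpha\in(\frac12,1)$ and put
$$s=1+\alpha,\qquad \mathcal S=C^{1,\alpha}(Y;S^2T^*Y),\qquad C^{k,\alpha}_\tau=x^\tau C^{k,\alpha}(X^\circ,g).$$
Let $\mathcal T\subset\mathcal S$ be the trace-free, divergence-free (TT) tensors. The $L^2$ projection $P$ onto $\mathcal T$ is a classical pseudodifferential operator (ΨDO) of order zero.

For small $h\in\mathcal S$ there is a locally unique Einstein metric $g_h$ near $g$ with conformal infinity $[\gamma+h]$. It is PE when $h$ is smooth, and every PE metric near $g$ arises in this way (Proposition 2.2). We study
$$M=\{h: W^+(g_h)=0\}.$$

Regard $\mathcal W^\pm=S^2_0\Lambda^\pm$ as bundles of 4-tensors with the symmetries of a Weyl tensor. A *Hardy field* is a section $\bar\psi$ of $\mathcal W^+$, smooth on $X$, whose $\bar g$-divergence vanishes. Its *boundary value* is the trace-free symmetric tensor $\bar\psi(\partial_x,\cdot,\partial_x,\cdot)|_Y$.

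On trace-free symmetric tensors on $Y$, let $\operatorname{curl}f$ be the symmetric part of $\varepsilon_{ikl}\nabla_kf_{lj}$. For $\xi\neq0$, the complex trace-free symmetric tensors with $f(\xi,\cdot)=0$ split into two lines $\ell_\pm(\xi)$, on which the symbol of curl is $\pm|\xi|$.

**Theorem A.** *Let $g$ be any ASD PE metric.*

1. *Boundary values of Hardy fields are TT. The $L^2$ projection $\Pi$ onto their closure is a ΨDO of order zero. Its principal symbol is the orthogonal projection onto $\ell_-(\xi)$.*
2. *Near $0$, the set $M$ is the graph of a real-analytic map $F$ from a neighbourhood of $0$ in $T=\ker\Pi\subset\mathcal S$ to $\Pi\mathcal S$, with $F(0)=0$ and $dF_0=0$.*
3. *The tensor $v+F(v)$ is smooth if and only if $v$ is. On smooth tensors, $F$ is smooth for the $C^\infty$ topology.*
4. *For all small $h$,*
$$C^{-1}\operatorname{dist}_{\mathcal S}(h,M)\le\|W^+(g_h)\|_{C^{1,\alpha}_s}\le C\operatorname{dist}_{\mathcal S}(h,M).$$

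Since $\Pi\mathcal S\subset\mathcal T$, the set $M\cap\mathcal T$ is a graph over $T\cap\mathcal T$. The operator $P\operatorname{curl}P$ has discrete real spectrum on TT tensors. Call its eigenvalues *frequencies*, and let $Q_\lambda$ be the projection onto the TT tensors of frequency greater than $\lambda$.

**Theorem B.** *For every $\lambda$, the map $Q_\lambda:M\cap\mathcal T\to Q_\lambda\mathcal S$ is Fredholm near $0$. For $\lambda\gg0$ it is a submersion near $0$, and for $\lambda\ll0$ it is an embedding near $0$. A small $h\in M\cap\mathcal T$ is smooth if and only if $Q_\lambda h$ is smooth.*

Thus the high positive frequencies can be prescribed freely, and they determine the conformal infinity up to finitely many parameters.

If $g$ is hyperbolic, Theorem A applies with both orientations. It gives submanifolds $M_\pm=\{h:W^\pm(g_h)=0\}$ with tangent spaces $T_\pm$. Put $\mathfrak g=\mathfrak{so}(4,1)$ and $\mathcal K=T_+\cap T_-\cap\mathcal T$.

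**Theorem C.** *Let $X^\circ=\Gamma\backslash\mathbb H^4$ be an oriented, noncompact, convex cocompact hyperbolic manifold. Then*
$$\mathcal K\cong H^1(\Gamma;\mathfrak g),\qquad \operatorname{codim}_{\mathcal S}(T_++T_-)=\dim H^2(\Gamma;\mathfrak g).$$

1. *If $H^2(\Gamma;\mathfrak g)=0$, every small $h\in\mathcal S$ is uniquely $h_++h_-$, with $h_\pm\in M_\pm$ small and $h_-\in\mathcal T\cap\mathcal K^\perp$. The tensors $h_\pm$ depend analytically on $h$, and are smooth if $h$ is.*
2. *If $H^2(\Gamma;\mathfrak g)\neq0$, there are a smooth TT tensor $f$ and $c>0$ such that every decomposition $tf=h_++h_-$ with small $h_\pm\in M_\pm$ has $\|h_+\|+\|h_-\|\ge c|t|^{1/2}$.*

The case $\Gamma=\{1\}$ is Biquard's theorem. Free groups have no $H^2$, so the decomposition holds at every Schottky conformal structure on $\#k(S^1\times S^2)$. For the group of a closed oriented surface $\Sigma$, $H^2$ is dual to $\mathfrak g^\Gamma$. This is one-dimensional for Fuchsian $\Gamma\subset SO_0(2,1)$, and zero for all other quasi-Fuchsian $\Gamma\subset SO_0(3,1)$. So both alternatives occur on $\Sigma\times S^1$.

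The last result makes no assumption that the fillings are close to one another. Let $\mathcal Y$ be the space of smooth metrics on $S^3$ with positive Yamabe constant. Let $\mathcal A\subset\mathcal Y$ consist of those whose class is the conformal infinity of some ASD PE metric on $B^4$.

**Theorem D.** *The set $\mathcal A$ is a closed embedded submanifold of $\mathcal Y$. In a $C^\infty$ neighbourhood of each $\gamma\in\mathcal A$ it coincides with $\gamma+(M\cap C^\infty)$.*

Theorem D combines Theorem A with the compactness theorem of Chang–Ge–Qing [CGQ]. The non-Einstein and quaternionic problems of [B2] are not treated here.

**Method.** We solve the Einstein equation first. The tensor $W^+(g_h)$ is then divergence-free, and a coercive estimate shows that it vanishes as soon as its moments against the Hardy fields of the fixed metric $g$ vanish. By Green's formula, the derivative of these moments in $h$ is exactly $\Pi$. So the implicit function theorem applies with no obstruction.

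## 2. The Einstein fillings

This section is a version of the perturbation theory of [GL, B1, Le], in the form we need. Near $Y$ we have $\bar g=dx^2+\gamma_x$ with $\gamma_x=\gamma+O(x^2)$. Let $\chi$ be a cutoff function of $x$, equal to $1$ near $0$ and supported in this collar.

Let $\beta=\delta+\frac12d\operatorname{tr}$ be the Bianchi operator and $L=\frac12(\Delta_L+6)$, where $\Delta_L$ is the Lichnerowicz Laplacian. The derivative of $g'\mapsto\operatorname{Ric}g'+3g'$ at $g$ is $L-\delta^*\beta$. Also $2\beta\delta^*=\nabla^*\nabla+3$.

**Lemma 2.1.** *For $0<\tau<3$ and $k\geq0$, both $L$ and $\beta\delta^*$ are isomorphisms $C^{k+2,\alpha}_\tau\to C^{k,\alpha}_\tau$.*

*Proof.* By [Le, Theorem C and Propositions D, E], these operators are isomorphisms in this range if their $L^2$ kernels vanish. That is clear for $\beta\delta^*$, and for $L$ on pure-trace tensors.

For trace-free tensors we recall a known argument (see [BR]). On $S^2_0T^*=\Lambda^-\otimes\Lambda^+$, an Einstein metric of scalar curvature $-12$ satisfies
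$$\Delta_L=\nabla^*\nabla+(-4-2W^-)\otimes1+1\otimes(-4-2W^+).$$
The first two terms form the Hodge Laplacian on anti-self-dual forms with values in $\Lambda^+$. Indeed, the curvature of $\Lambda^+$ is self-dual and does not contribute to that Weitzenböck formula. Since $W^+=0$, we get $L\ge1$. ∎

Define an extension operator $E$ as follows. Using a partition of unity on $Y$, convolve $h$ at scale $x$ with an even mollifier, and multiply by $\chi$. Then $Eh$ is tangential and lies in $C^{1,\alpha}(X)$. It is smooth in $X^\circ$, and smooth on $X$ if $h$ is smooth. The usual mollifier estimates give
$$Eh|_Y=h,\qquad|\partial_xEh|\le Cx^\alpha\|h\|,\qquad|\bar\nabla^jEh|\le C_jx^{s-j}\|h\|\quad(j\ge2).\tag{2.1}$$
Put $b_h=g+x^{-2}Eh$.

For a metric $b$ write $\mathcal R(b)=\operatorname{Rm}(b)+\frac12b\wedge b$, using the Kulkarni–Nomizu product. This tensor vanishes exactly when $b$ is hyperbolic, and its Ricci contraction is $\operatorname{Ric}b+3b$. If $b=x^{-2}\bar b$ and $|dx|_{\bar b}=1$, then
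$$\mathcal R(b)=x^{-2}\operatorname{Rm}(\bar b)+x^{-3}\,\bar b\wedge\operatorname{Hess}_{\bar b}x .$$
For $b_h$ the Hessian is $\frac12\partial_x(\gamma_x+Eh)$. So (2.1) shows that $h\mapsto\mathcal R(b_h)$ is real-analytic with values in $C^{k,\alpha}_s$, for every $k$.

Below, *equivalent* means isometric by a diffeomorphism of $X^\circ$ that extends continuously by the identity on $Y$.

**Proposition 2.2.** *There is a real-analytic map $h\mapsto r_h\in C^{5,\alpha}_s$, defined near $0\in\mathcal S$ and with $r_0=0$, such that $g_h=b_h+r_h$ satisfies $\operatorname{Ric}g_h=-3g_h$. Moreover:*

*(a) $W(g_h)\in C^{3,\alpha}_s$ depends analytically on $h$.*

*(b) There is $\varepsilon>0$ such that every Einstein metric $g'$ with $\|g'-b_h\|_{C^{5,\alpha}_1}<\varepsilon$ is equivalent to $g_h$.*

*(c) If $h$ is smooth, $g_h$ is equivalent to a PE metric with conformal infinity $[\gamma+h]$.*

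*(d) A PE metric $g'$ with $x^2g'$ sufficiently $C^\infty$-close to $\bar g$ is equivalent to $g_h$, where $\gamma+h=x^2g'|_{TY}$.*

*Proof.* For $b=b_h+q$ and small $q,r\in C^{5,\alpha}_s$, consider
$$\mathcal F(b,r)=\operatorname{Ric}(b+r)+3(b+r)+\delta^*_{b+r}\beta_br\in C^{3,\alpha}_s.$$
This is analytic in $(h,q,r)$, and its $r$-derivative at the origin is $L$. The implicit function theorem gives a solution $r(h,q)$ of $\mathcal F=0$. It is smooth in $X^\circ$ when $q$ is.

Applying $\beta_{b+r}$ gives $(\nabla^*\nabla-\operatorname{Ric})\beta_br=0$ for the metric $b+r$. Its Ricci curvature is negative and $\beta_br$ decays, so $\beta_br=0$ by the maximum principle. Thus $b+r$ is Einstein. Set $r_h=r(h,0)$. Part (a) follows from $W(g_h)=\mathcal R(g_h)$.

(b) For a small vector field $V\in C^{3,\alpha}_1$, let $\varphi_V=\exp^gV$. The map $V\mapsto\beta_{b_h}(\varphi_V^*g'-b_h)\in C^{1,\alpha}_1$ is $C^1$ and is $O(\varepsilon)$ at $V=0$. Its derivative is uniformly close to the isomorphism $2\beta\delta^*$, so it has a zero of size $O(\varepsilon)$. Then $r'=\varphi_V^*g'-b_h$ is a small solution of $\mathcal F(b_h,r')=0$ in $C^{2,\alpha}_1$. Such solutions are unique, by Lemma 2.1 with $\tau=1$. Hence $r'=r_h$.

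(c) Let $g^\sharp=x^{-2}(dx^2+\gamma+h-x^2\operatorname{Sch}(\gamma+h))$, where Sch is the Schouten tensor. It is Einstein up to an error of norm $O(x^3)$ [FG], and $g^\sharp-b_h$ has weight $2$. Therefore $q=\chi(x/\eta)(g^\sharp-b_h)$ tends to $0$ in $C^{5,\alpha}_s$ as $\eta\to0$. For small $\eta$, put $b=b_h+q$ and $r=r(h,q)$. By (b), $b+r$ is equivalent to $g_h$.

Write $0=\mathcal F(b,0)+L_br+N(r)$, where $L_b$ is the linearization. The first term has weight $3$, and the remainder $N(r)$ has weight $2s>3$. The operator $L_b$ is close to $L$, hence invertible at the weights $s$ and $5/2$. So $r\in C^{5,\alpha}_{5/2}$, and $x^2(b+r)$ is $C^2$ on $X$. By [CDLS, Theorem A], a four-dimensional Einstein metric with a $C^2$ conformal compactification and smooth conformal infinity is smoothly conformally compact after a collar diffeomorphism fixing $Y$.

(d) Along $Y$, the gradient of $x$ for $x^2g'$ is a unit vector $\partial_x+Z$, with $Z$ small and tangent to $Y$. Pull back by a diffeomorphism near the identity that fixes $Y$ and $x$ and sends $\partial_x$ to $\partial_x+Z$ along $Y$. Then $x^2(g'-b_h)$ is $C^\infty$-small and vanishes on $Y$, so (b) applies. ∎

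## 3. The projector Π

Let $\Sigma^\pm$ be the local spinor bundles and $S^k=\operatorname{Sym}^k\Sigma^+$. Any metric has a twisted Dirac operator
$$D:\Sigma^+\otimes S^3=S^4\oplus S^2\longrightarrow\Sigma^-\otimes S^3,\qquad D(\psi,\phi)=D_4\psi+D_2\phi .$$
These bundles are globally defined even if $X$ is not spin. We have $S^4=\mathcal W^+\otimes\mathbb C$, and $D_4$ is a nonzero multiple of the divergence.

The block $D_2^*D_4$ of $D^*D=\nabla^*\nabla+\text{curvature}$ is a linear, $\operatorname{Spin}(4)$-equivariant function of the curvature. It takes values in $\operatorname{Hom}(S^4,S^2)=S^2\oplus S^4\oplus S^6$, so by Schur's lemma it involves only $W^+$. Hence
$$D_2^*D_4=0\quad\text{for both }g\text{ and }\bar g.\tag{3.1}$$

We identify tensors for $g$ and $\bar g$ that have the same components in corresponding orthonormal frames. Bars denote operators of $\bar g$. The conformal invariance of the spin-two field equation then reads
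$$D_4\psi=0\iff\bar D_4(x^{-3}\psi)=0.\tag{3.2}$$

We use the following classical facts [Se; Gr, Ch. 11; BW, Chs. 9 and 12]. After attaching a collar and doubling, $\bar D$ extends to an invertible first-order elliptic operator $\tilde D$ on a closed manifold containing $X$. Let $Kf$ be the restriction to $X^\circ$ of $\tilde D^{-1}(\partial_x\cdot f\,\delta_Y)$, where the dot is Clifford multiplication and $\delta_Y$ is surface measure. For every real $t$:

- $K$ maps $H^{t-1/2}(Y)$ continuously into $\{u\in H^t(X):\bar Du=0\}$.
- Each such $u$ has a trace $u|_Y\in H^{t-1/2}(Y)$, which is the limit of its traces on $\{x=\epsilon\}$, and $u=K(u|_Y)$.
- The Calderón projector $\mathcal C_0f=Kf|_Y$ is a ΨDO of order zero. The range of its principal symbol consists of the initial values of the decaying solutions of the constant-coefficient equation on a half-space.

The orthogonal projection with the same range is also a ΨDO, namely
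$$\mathcal C=\mathcal C_0\mathcal C_0^*\big(\mathcal C_0\mathcal C_0^*+(1-\mathcal C_0^*)(1-\mathcal C_0)\big)^{-1}.$$

**Proof of Theorem A(1).** Let $p$ be the projection onto $S^2$. We claim that the traces of complex Hardy fields are exactly the smooth $f$ with $\mathcal Cf=f$ and $pf=0$.

One inclusion is clear. For the other, write $Kf=(\psi,\phi)$, so that $\phi|_Y=0$. By (3.1), $\bar D_2^*\bar D_2\phi=0$, and integration by parts gives $\bar D_2\phi=0$. So $(0,\phi)$ solves the Dirac equation with zero trace, and it vanishes. This proves the claim.

For the Dirac operator, the symbol of $\mathcal C$ at $\xi$ has range $\sigma\otimes S^3$, for a spinor $\sigma\ne0$ depending on $\xi$. This four-dimensional space meets $S^4$ in the line $\mathbb C\sigma^4$. So $p$ maps it onto $S^2$, and $p\,\mathcal Cp$ is an elliptic self-adjoint operator on $S^2$. Its generalized inverse $G$ is a ΨDO of order zero. Hence so is
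$$\Pi=\mathcal C-\mathcal CpGp\,\mathcal C .$$
This is the orthogonal projection onto $\{f:\mathcal Cf=f,\ pf=0\}$, and it fixes every distribution satisfying these two equations. It is real, and its symbol projects onto $\mathbb C\sigma^4$.

The map $\bar\psi\mapsto\bar\psi(\partial_x,\cdot,\partial_x,\cdot)$ identifies $\mathcal W^+|_Y$ with $S^2_0T^*Y$, isometrically up to a constant. We transfer $\Pi$ by this map and extend it by zero on pure-trace tensors.

On a flat half-space, the self-dual form $dx\wedge b+*_3b$ is closed exactly when $\partial_xb=\operatorname{curl}b$ and $\operatorname{div}b=0$. The equation $\bar D_4\bar\psi=0$ says this for each column of $\bar\psi_{0i0j}$, where the index $0$ denotes the normal direction. The decaying solutions therefore have initial values in $\ell_-(\xi)$, which identifies the symbol.

Finally, $Y$ is totally geodesic for $\bar g$. So the component $\bar\nabla^a\bar\psi_{a00j}=0$ says that the boundary value is divergence-free. ∎

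For smooth $f$ put $\psi_f=x^3K\Pi f$. By (3.2), this is a $g$-divergence-free section of $\mathcal W^+$, of size $O(x^3)$.

## 4. A coercive estimate

Norms in this section are those of $g$, unless stated otherwise.

**Proposition 4.1.** *If $w\in H^1(\mathcal W^+)$ is $L^2$-orthogonal to $\psi_f$ for every smooth $f$, then*
$$\|w\|_{H^1}\le C\|D_4w\|_{L^2}.$$

*Proof.* **Step 1: $D^*$ is bounded below.** This is the integration by parts behind the infinitesimal rigidity of closed ASD Einstein manifolds of negative scalar curvature; compare [Fi, Ho].

Let $e^0,\dots,e^3$ be an oriented orthonormal coframe, and put $\omega_i=e^0\wedge e^i+e^j\wedge e^k$ for cyclic $(ijk)$. Let $u_i=\omega_i/\sqrt2$ be the corresponding orthonormal frame of $\Lambda^+$. The curvature of $\Lambda^+$ is pointwise that of hyperbolic space:
$$d_\nabla^2u_i=\sum\varepsilon_{ijk}\,\omega_k\otimes u_j .$$
The real form of $\Sigma^-\otimes S^3$ is the irreducible bundle of $\Lambda^+$-valued 1-forms $a=\sum a_i\otimes u_i$ with $\sum a_i\wedge\omega_i=0$. For a compactly supported section, Stokes' theorem gives
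$$\|d_\nabla^+a\|^2-\|d_\nabla^-a\|^2=\int\sum\varepsilon_{ijk}\,a_j\wedge a_i\wedge\omega_k=\|a\|^2 .$$
For the last equality, the integrand is an invariant quadratic form on an irreducible representation. It therefore suffices to evaluate it on $(a_1,a_2,a_3)=(e^1,-e^2,0)$, where it is $2\,dv_g=|a|^2dv_g$.

The bundle $T^*\otimes\Sigma^-\otimes S^3$ contains $S^4$ and $S^2$ once each and has no trivial summand. The components of $\nabla a$ in these two summands make up $D^*a$. Since $d^+_\nabla a$ takes values in $S^4\oplus S^2\oplus S^0$, we have $|d_\nabla^+a|\le C|D^*a|$. Together with the Weitzenböck formula for $DD^*$, this gives $\|a\|_{H^1}\le C\|D^*a\|$. By completeness it holds for all $a\in H^1$.

**Step 2: the estimate modulo the $L^2$ kernel.** By Step 1, $D^*(H^1)$ is closed, so it is the orthogonal complement of $\ker_{L^2}D$. If $u=D^*a\in H^1$, then
$$\|u\|^2=\langle Du,a\rangle\le C\|Du\|\,\|u\|.$$
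Hence $\|u\|_{H^1}\le C\|Du\|$ for all $u\in H^1$ orthogonal to $\ker_{L^2}D$.

Elements of this kernel lie in $H^1$, because $g$ is complete with bounded curvature. By (3.1), $D_4\psi\perp D_2\phi$ for $H^1$ sections, so $\ker_{L^2}D=\ker_{L^2}D_4\oplus\ker_{L^2}D_2$. It remains to show that $w\perp\ker_{L^2}D_4$.

**Step 3: approximation by Hardy fields.** Let $\psi\in\ker_{L^2}D_4$ and $u=x^{-3}\psi$. Then $\bar Du=0$ and $xu\in L^2(\bar g)$. By Hardy's inequality, $u\in H^{-1}(X,\bar g)$. So $u=Kf$ for some $f=\Pi f\in H^{-3/2}(Y)$. Choose smooth $f_n\to f$ in $H^{-3/2}$. Then $K\Pi f_n\to u$ in $H^{-1}(X,\bar g)$.

Compactly supported sections satisfy $\|x^{-1}w'\|_{H^1(\bar g)}\le C\|w'\|_{H^1(g)}$. By density, $x^{-1}w\in H^1_0(X,\bar g)$. Thus
$$\int\langle w,\psi\rangle\,dv_g=\int\langle x^{-1}w,u\rangle\,dv_{\bar g}=\lim_n\int\langle w,\psi_{f_n}\rangle\,dv_g=0 .\qquad∎$$

## 5. Proofs of Theorems A and B

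### Moments

Since $s>3/2$, we have $C^{1,\alpha}_s\subset H^1(g)$. For $w\in C^{1,\alpha}_s(\mathcal W^+)$, define a tensor $\mathfrak m(w)$ on $Y$ by
$$\int_Y\langle\mathfrak m(w),f\rangle\,dv_\gamma=-\frac12\int\langle w,\psi_f\rangle\,dv_g\qquad\text{for all smooth }f.$$
Inner products of tensors are full contractions.

The map $\mathfrak m:C^{1,\alpha}_s\to\Pi\mathcal S$ is bounded. Indeed, $\mathfrak m(w)$ is a constant multiple of $\Pi K^*(x^{-1}w)$. The components of $x^{-1}w$ are $O(x^\alpha)$, with ordinary derivatives $O(x^{\alpha-1})$. So its extension by zero is $C^{0,\alpha}$. The operator $K^*$ applies $(\tilde D^{-1})^*$, which gains one derivative, then restricts to $Y$ and applies a bundle map.

Proposition 4.1 gives
$$\mathfrak m(w)=0\quad\Longrightarrow\quad\|w\|_{H^1}\le C\|D_4w\|_{L^2}.\tag{5.1}$$

Pull $W^+(g_h)$ back by the bundle isometry $(g^{-1}g_h)^{-1/2}:(TX^\circ,g)\to(TX^\circ,g_h)$. This gives a section $w_h$ of the fixed bundle $\mathcal W^+$. By Proposition 2.2(a),
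$$\Theta(h)=\mathfrak m(w_h)\in\Pi\mathcal S$$
is real-analytic in $h$.

**Lemma 5.1.** *For small $h$, we have $\Theta(h)=0$ if and only if $W^+(g_h)=0$. Moreover $d\Theta_0=\Pi$.*

*Proof.* Since $g_h$ is Einstein, $W^+(g_h)$ is $g_h$-divergence-free. The difference $g_h-g$ is $O(\|h\|)$ in $C^1(g)$, so
$$|D_4w_h|\le C\|h\|\,(|w_h|+|\nabla w_h|).$$
If $\Theta(h)=0$, then (5.1) gives $\|w_h\|_{H^1}\le C\|h\|\,\|w_h\|_{H^1}$. So $w_h=0$ when $h$ is small. The converse is clear.

Let $k=k_h=\frac d{dt}g_{th}|_{t=0}$, so that $k-x^{-2}Eh\in C^{5,\alpha}_s$. Let $\dot w$ be the corresponding variation of $w$, and let $\psi=\psi_f$. The first variation of the curvature tensor gives
$$\langle\dot w,\psi\rangle=-2\psi^{abcd}\nabla_a\nabla_ck_{bd}$$
up to invariant trilinear terms in the curvature, $k$ and $\psi$. By Schur's lemma such terms involve only $W^+$ and the trace-free Ricci tensor, so they vanish.

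Put $e_0=x\partial_x$. Since $\psi$ is divergence-free,
$$\int_{x\ge\epsilon}\langle\dot w,\psi\rangle\,dv_g=2\int_{x=\epsilon}\psi^{0bcd}\,\nabla_ck_{bd}\,dA_g .$$
Complete $e_0$ to an orthonormal frame with $e_i/x$ smooth on $X$. Up to errors of norm $O(x)$,
$$\nabla_{e_i}e_0=-e_i,\qquad\nabla_{e_i}e_j=\delta_{ij}e_0,\qquad\nabla_{e_0}e_a=0 .$$
The frame derivatives of the components of $k$ tend to zero at $Y$. Hence $\nabla_ik_{j0}=\nabla_ik_{0j}\to h_{ij}$, and all other components of $\nabla k$ tend to zero. Also $\psi_{0i0j}\,dA_g\to(\Pi f)_{ij}\,dv_\gamma$. Therefore
$$\int\langle\dot w,\psi_f\rangle\,dv_g=-2\int_Y\langle h,\Pi f\rangle\,dv_\gamma ,$$
which says that $\mathfrak m(\dot w)=\Pi h$. ∎

**Proof of A(2) and A(4).** By Lemma 5.1, $M=\Theta^{-1}(0)$ near $0$. The analytic implicit function theorem on $\mathcal S=\ker\Pi\oplus\Pi\mathcal S$ gives (2). It also gives
$$\operatorname{dist}(h,M)\le C\|\Theta(h)\|\le C'\|w_h\|_{C^{1,\alpha}_s}.$$
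The opposite inequality holds because $h\mapsto w_h$ is Lipschitz and vanishes on $M$. ∎

### Regularity

We use diffeomorphism invariance, in the manner of Angenent's parameter trick [An].

**Lemma 5.2.** *Let $\mathcal M$ be $M\subset\mathcal S$ or, in the hyperbolic case, $M_+\times M_-\subset\mathcal S^2$. Let $Q$ be a ΨDO of order zero on the ambient space. Suppose there is a bounded operator $R$ from the ambient space to $T_0\mathcal M$ with $RQ=1$ on $T_0\mathcal M$. Then every sufficiently small $h\in\mathcal M$ with $Qh$ smooth is smooth.*

*Proof.* Choose vector fields $V_1,\dots,V_n$ spanning each tangent space of $Y$. Let $\varphi_t$ be the composition of their flows for the times $t=(t_1,\dots,t_n)$. Put $h_t=\varphi_t^*(\gamma+h)-\gamma$, componentwise in the product case.

First we show that $h_t\in\mathcal M$ when $h$ and $t$ are small. Extend $\varphi_t$ to $X$ by $\Phi_t(x,y)=(x,\varphi_{\chi(x)t}(y))$. The tensor $x^2(\Phi_t^*b_h-b_{h_t})$ vanishes on $Y$, so (2.1) gives
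$$\|\Phi_t^*g_h-b_{h_t}\|_{C^{5,\alpha}_1}\le C(\|h\|+|t|).$$
By Proposition 2.2(b), $g_{h_t}$ is equivalent to $\Phi_t^*g_h$, as required.

The operators $Q_t=\varphi_t^*Q(\varphi_t^*)^{-1}$ form a smooth family of ΨDOs of order zero, so they are smooth in operator norm. Let $\iota$ be the graph parametrization of $\mathcal M$ by $T_0\mathcal M$. The map
$$\Psi(t,u)=RQ_t\big(\iota(u)+\gamma-\varphi_t^*\gamma\big)$$
is smooth, and $\partial_u\Psi(0,0)=1$. So it has a smooth local inverse $\Xi(t,\cdot)$. Writing $h_t=\iota(u_t)$, we find $\Psi(t,u_t)=R\varphi_t^*Qh$. That is,
$$h_t=\iota\big(\Xi(t,R\,\varphi_t^*Qh)\big).\tag{5.2}$$
If $Qh$ is smooth, the right side is smooth in $t$ with values in $C^{1,\alpha}$. Differentiating at $t=0$ shows that all ordered iterated Lie derivatives of $h$ along the $V_i$ are $C^{1,\alpha}$. Hence $h$ is smooth. ∎

**Proof of A(3).** If $v+F(v)$ is smooth, so is its image $v$ under $1-\Pi$. For the converse take $Q=R=1-\Pi$ in Lemma 5.2. The $t$-derivatives of (5.2) express each iterated Lie derivative of $v+F(v)$ as a smooth function, in $C^{1,\alpha}$, of finitely many iterated Lie derivatives of $v$. So $F$ is smooth in the $C^\infty$ topology. ∎

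**Proof of Theorem B.** The operator
$$P\operatorname{curl}P+(1-P)(1+\nabla^*\nabla)^{1/2}(1-P)$$
is a self-adjoint elliptic ΨDO of order one that commutes with $P$. So its spectrum is discrete. Its negative spectral projection is a ΨDO whose symbol is the negative spectral projection of the symbol [APS], here the projection onto $\ell_-$. By A(1),
$$Z=P-\Pi-Q_0$$
has order $-1$. It is therefore compact on $\mathcal S$ and on $L^2$.

The projection $P-\Pi$ has range $T\cap\mathcal T$, and each $Q_\lambda-Q_0$ is smoothing of finite rank. Hence $Q_\lambda:T\cap\mathcal T\to Q_\lambda\mathcal S$ is Fredholm, with parametrix $P-\Pi$.

As $\lambda\to+\infty$, both $Q_\lambda$ and $P-Q_{-\lambda}$ tend strongly to zero on $L^2$. So for large $\lambda$, the operators $Q_\lambda Z$ and $(P-Q_{-\lambda})Z$ have $L^2$ norm less than $1$.

On $Q_\lambda\mathcal S$ we have $Q_\lambda(P-\Pi)=1+Q_\lambda Z$. This is injective of index zero, hence onto. So $Q_\lambda$ is surjective on $T\cap\mathcal T$.

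If $v\in T\cap\mathcal T$ and $Q_{-\lambda}v=0$, then $v=(P-Q_{-\lambda})Zv$, so $v=0$. Thus $Q_{-\lambda}$ is injective on $T\cap\mathcal T$.

The inverse function theorem now gives the submersion and the embedding. For the last assertion, apply Lemma 5.2 to $Q=1-P+Q_{-\lambda}$ for one large $\lambda$. ∎

## 6. Hyperbolic manifolds: proof of Theorem C

Write $\Pi_\pm$, $\mathfrak m_\pm$ and $\psi^\pm_f$ for the objects attached to $\mathcal W^\pm$. The symbol of $\Pi_\pm$ projects onto $\ell_\mp$, so $\Pi_+\Pi_-$ and $P-\Pi_+-\Pi_-$ have order $-1$. It follows that $\mathcal K$ and
$$\mathcal N=\Pi_+\mathcal S\cap\Pi_-\mathcal S$$
are finite-dimensional spaces of smooth tensors.

Let $J=(\Pi_+,\Pi_-):\mathcal S\to\Pi_+\mathcal S\oplus\Pi_-\mathcal S$. Its formal adjoint is $J^*(f_+,f_-)=f_++f_-$. The operator $JJ^*$ is the identity plus a compact operator. Its kernel is $\{(f,-f):f\in\mathcal N\}$, which annihilates the range of $J$. Hence
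$$\dim\operatorname{coker}J=\dim\mathcal N.\tag{6.1}$$
Since $\Pi_\pm\mathcal S\cong\mathcal S/T_\pm$, we also have $\operatorname{coker}J\cong\mathcal S/(T_++T_-)$.

### The flat bundle

We use the linearized structure equations, as in Calabi [Ca]. Let $\mathbb E\to X$ be the flat bundle with fibre $\mathfrak g$, so that $H^*(X;\mathbb E)=H^*(\Gamma;\mathfrak g)$. Over $X^\circ$, taking the value and derivative of a Killing field identifies $\mathbb E$ with $T^*\oplus\Lambda^2$. The flat connection is
$$\mathrm d_a(v,\mu)=(\nabla_av_b-\mu_{ab},\ \nabla_a\mu_{bc}-g_{ab}v_c+g_{ac}v_b).$$
Wedge products of $\mathbb E$-valued forms are contracted with the parallel nondegenerate form $|v|^2-\frac12\mu_{ab}\mu^{ab}$. Pointwise norms use $|v|^2+\frac12\mu_{ab}\mu^{ab}$.

Call an $\mathbb E$-valued 2-form *torsion-free* if its $T^*$ component vanishes, and regard it then as a 4-tensor. The formula for $\mathrm d$ gives three facts.

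- A torsion-free form is closed exactly when it satisfies both Bianchi identities.
- Any 2-form becomes torsion-free after subtracting $\mathrm d(0,m)$, where $m$ is determined uniquely and algebraically. This is the algebraic lemma that defines the Levi-Civita connection.
- For symmetric $k$, put $\theta(k)_a=\frac12(k_{ab},\ \nabla_bk_{ac}-\nabla_ck_{ab})$. Let $\dot{\mathcal R}$ be the derivative of $\mathcal R$ at $g$, and put $jV=(V_b,\nabla_{[b}V_{c]})$. Then
$$\mathrm d\theta(k)=-\dot{\mathcal R}(k),\qquad\theta(\mathcal L_Vg)=\mathrm d(jV).\tag{6.2}$$

For the Einstein deformations $k_h$ of Lemma 5.1, the tensor $\dot{\mathcal R}(k_h)$ is a divergence-free Weyl tensor. Its two halves have moments $(\Pi_+h,\Pi_-h)=Jh$. By (5.1), a divergence-free Weyl tensor in $C^{1,\alpha}_s$ is determined by its two moments.

We also need the behaviour at $Y$. Use upper half-space coordinates $(z,y)$ near a boundary point. The orthonormal trivialization of $T^*\oplus\Lambda^2$ differs from a flat one by $\operatorname{Ad}(n_ya_z)$, where $n_y$ is a translation and $a_z$ a dilation. The eigenvalues of $\operatorname{Ad}(a_z)$ are $z,1,z^{-1}$, and it fixes the rotations of the $y$ variables. This has two consequences.

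(i) An $\mathbb E$-valued 2-form that is smooth on $X$ has pointwise norm $O(x)$.

(ii) Each $\psi_f^\pm$ is a closed $\mathbb E$-valued form that is smooth on $X$. Its pull-back to $Y$ depends linearly on the components $\bar\psi_{ij0k}$ of $\bar\psi=x^{-3}\psi^\pm_f$, and on no others.

For (ii), the factor $z^3$ in $\psi_f^\pm$ cancels $z^{-2}$ from the coframe and at most $z^{-1}$ from $\operatorname{Ad}(a_z)$. Note that $\bar\psi_{ij0k}=\pm\varepsilon_{ijl}(\Pi_\pm f)_{lk}$ on $Y$.

Let $\mathcal Z$ be the space of all sums $\psi^+_f+\psi^-_{f'}$ with $f,f'$ smooth.

### The codimension

**Step 1: $\dim\mathcal N\le\dim H^2(X;\mathbb E)$.** For $f\in\mathcal N$, the form $\psi=\psi_f^++\psi_f^-$ pulls back to zero on $Y$, by (ii). It therefore defines a class in $H^2(X,Y;\mathbb E)$.

Suppose this class vanishes. The form $*\psi=\psi_f^+-\psi_f^-$ is closed and smooth on $X$, so $\int\psi\wedge*\psi=0$. This integral is a nonzero multiple of $\|\psi\|^2_{L^2}$, so $f=0$. Thus $\mathcal N$ injects into $H^2(X,Y;\mathbb E)$, which is dual to $H^2(X;\mathbb E)$.

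**Step 2: $\mathcal Z\to H^2(X;\mathbb E)$ is onto.** Let $\rho$ be a closed 2-form, compactly supported in $X^\circ$, that pairs to zero with $\mathcal Z$. By duality it suffices to show that $\rho$ pairs to zero with every closed form $\eta$ that is smooth on $X$.

We may take $\rho$ torsion-free. It is then an algebraic curvature tensor satisfying the second Bianchi identity, so its Ricci contraction $\sigma$ satisfies $\beta\sigma=0$. By Lemma 2.1, solve $Lk=\sigma$ with $k\in C^{5,\alpha}_{5/2}$. The identity $\beta(L-\delta^*\beta)=0$ gives $\beta\delta^*\beta k=0$, hence $\beta k=0$. So the Ricci contraction of $\dot{\mathcal R}(k)$ is $\sigma$, and
$$\psi=\rho-\dot{\mathcal R}(k)=\rho+\mathrm d\theta(k)$$
is a divergence-free Weyl tensor of weight $5/2$.

For closed $\eta$ smooth on $X$ we have $\int\mathrm d\theta(k)\wedge\eta=0$. Indeed, by (i) the boundary term on $\{x=\epsilon\}$ is $O(\epsilon^{5/2+1-3})$. Taking $\eta\in\mathcal Z$ shows that both moments of $\psi$ vanish, so $\psi=0$. Then $\rho=-\mathrm d\theta(k)$ pairs to zero with every $\eta$.

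**Step 3: $\dim H^2(X;\mathbb E)\le\dim\mathcal N$.** Suppose the moments of $\psi\in\mathcal Z$ equal $Jh$ for some $h\in\mathcal S$. Then $\psi=\dot{\mathcal R}(k_h)$, which is exact on $X^\circ$ by (6.2). By (6.1), such $\psi$ form a subspace of $\mathcal Z$ of codimension at most $\dim\mathcal N$. Step 2 now gives the inequality.

This proves $\operatorname{codim}(T_++T_-)=\dim\mathcal N=\dim H^2(\Gamma;\mathfrak g)$.

### The intersection

If $h\in\mathcal K$, then $Jh=0$, so $\dot{\mathcal R}(k_h)=0$. We obtain a linear map
$$\mathcal K\to H^1(X^\circ;\mathbb E),\qquad h\mapsto[\theta(k_h)].$$

*It is injective.* If $\theta(k_h)$ is exact, its first component shows that $k_h=\mathcal L_Vg$ for a vector field $V$ on $X^\circ$. In the collar write $V=a\,x\partial_x+U$, with $U$ tangential. The components of $x^2k_h=Eh+O(x^s)$ are
$$2x\partial_xa=O(x^s),\qquad x\,d_Ya+\gamma_x(\partial_xU,\cdot)=O(x^s),$$
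$$\mathcal L_U\gamma_x+a\,x\partial_x\gamma_x-2a\gamma_x=Eh+O(x^s).$$
The tangential derivatives of the error terms are $O(x^{s-1})$. Since $s>1$, the first equation shows that $a$ and $d_Ya$ converge uniformly as $x\to0$. The second then shows that $U$ does. The third gives $h=\mathcal L_{U_0}\gamma-2a_0\gamma$ as distributions, where $U_0,a_0$ are the limits. Pairing with the smooth TT tensor $h$ gives $h=0$.

*It is surjective.* Represent a class by a closed form $\vartheta$ that is smooth on $X$. Locally $\vartheta=\mathrm d\zeta$, with $\zeta$ a smooth $\mathfrak g$-valued function. Let $V(q)$ be the value at the point $q$ of the Killing field $\zeta(q)$. Then $V$ is smooth up to $Y$, tangent to $Y$, and defined up to a Killing field.

So $k=\mathcal L_Vg$ and $\zeta-jV$ are globally defined, and $[\theta(k)]=[\vartheta]$ by (6.2). The tensor $x^2k$ is smooth on $X$, and its $dx^2$ component vanishes on $Y$.

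Adding the Lie derivative of $g$ along a global field $\chi\cdot(U_0+xU_1+a\,x\partial_x)$ changes $x^2k|_Y$ by
$$\mathcal L_{U_0}\gamma-2a\gamma+2\,dx\cdot U_1^\flat .$$
Hence we may assume that $x^2k|_Y=h$ is tangential and TT. Then $k-k_h\in C^{3,\alpha}_1$ solves the linearized Einstein equation. By Lemma 2.1 we can subtract a Lie derivative of weight $1$ to put it in $\ker\beta$. It then lies in $\ker L$, so it vanishes.

Thus $k-k_h$ is a Lie derivative of $g$. It follows that $\dot{\mathcal R}(k_h)=0$, so $h\in\mathcal K$, and that $[\theta(k_h)]=[\vartheta]$.

### The nonlinear statements

Let $\pi$ be the $L^2$ projection onto $T_+\cap T_-=(1-P)\mathcal S\oplus\mathcal K$. It is a ΨDO of order zero. If $H^2(\Gamma;\mathfrak g)=0$, then
$$Q(h_+,h_-)=(h_++h_-,\ \pi h_-)$$
is an isomorphism $T_+\oplus T_-\to\mathcal S\oplus\pi\mathcal S$. So $Q$ is a local analytic diffeomorphism on $M_+\times M_-$. The preimage of $(h,0)$ is the required decomposition. By Lemma 5.2 it is smooth when $h$ is. This proves (1).

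If $H^2(\Gamma;\mathfrak g)\ne0$, choose $0\ne f\in\mathcal N$. By A(2), $\Pi_\pm h_\pm=O(\|h_\pm\|^2)$ on $M_\pm$. Pairing $tf=h_++h_-$ with $f$ gives
$$|t|\,\|f\|^2_{L^2}\le C(\|h_+\|^2+\|h_-\|^2).$$
This proves (2). ∎

## 7. The ball: proof of Theorem D

We use the following known results. Here $\gamma^{(3)}$ denotes the coefficient of $x^3$ in $\gamma_x$.

**(K1)** For an ASD PE metric, $\gamma^{(3)}$ is a universal multiple of the Cotton–York tensor of $\gamma$ [FG, Ch. 5].

**(K2)** Two PE metrics with the same $\gamma$ and $\gamma^{(3)}$ agree near $Y$ in geodesic normal form [B3].

**(K3)** [CGQ, Theorem 1.1] Let $g_i$ be PE metrics on $B^4$. Suppose that Yamabe representatives $\hat\gamma_i$ of their conformal infinities converge smoothly in $\mathcal Y$, and that the tensors $\hat\gamma_i^{(3)}$ are uniformly bounded. Let $\rho_i$ be the defining function with $\operatorname{div}\operatorname{grad}_{g_i}\log\rho_i=-3$ and $\rho_i^2g_i|_{TY}=\hat\gamma_i$. Then, after diffeomorphisms fixing the boundary, a subsequence of $g_i^*=\rho_i^2g_i$ converges smoothly. (The theorem is stated in $C^{k,\alpha}$ for each $k\ge3$, under a weaker non-concentration hypothesis on $\hat\gamma_i^{(3)}$.)

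**(K4)** A conformal class sufficiently close to the round one has only one PE filling on $B^4$, up to equivalence [CGQ, Theorem 1.9].

First, an ASD PE filling of a given class on $B^4$ is unique. By (K1) and (K2), two fillings are isometric on a collar. Both are complete, simply connected and real-analytic, so the isometry extends globally [KN, Ch. VI, Corollary 6.4].

Now let $\gamma_i\in\mathcal A$ converge smoothly to $\gamma\in\mathcal Y$, with ASD fillings $g_i$. We claim that $\gamma\in\mathcal A$, and that $\gamma_i-\gamma\in M$ along a subsequence. Since the sequence is arbitrary, this shows that $\mathcal A$ is closed and is contained in $\gamma+M$ near $\gamma$. The opposite inclusion, for smooth tensors, is Proposition 2.2(c). Theorem A(2) and (3) then give the submanifold charts.

If $[\gamma]$ is round, it bounds a hyperbolic metric, and the claim follows from (K4).

Otherwise its Yamabe constant is strictly less than that of the round sphere. Unit-volume Yamabe minimizers $\hat\gamma_i\in[\gamma_i]$ therefore have a smoothly convergent subsequence [LP]. By (K1), the hypothesis of (K3) holds, so we may assume $g_i^*\to g^*$ smoothly.

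The defining functions satisfy
$$\operatorname{Hess}_{g_i^*}\rho_i=-\tfrac12\rho_i\operatorname{Ric}g_i^*,$$
with $\rho_i=0$ and $|d\rho_i|=1$ on $Y$ [CGQ, §2.1]. Integrating this linear equation along geodesics, and then differentiating it, bounds all derivatives of $\rho_i$. So a subsequence converges smoothly to a solution $\rho\ge0$ of the limit equation. An interior zero of $\rho$ would be a critical point and would force $\rho\equiv0$, contradicting $|d\rho|=1$ on $Y$. Hence $g=\rho^{-2}g^*$ is an ASD PE filling of $[\gamma]$, and $\gamma\in\mathcal A$. By uniqueness, $g$ may be taken to be the filling used to define $M$.

Let $x$ be its geodesic defining function for $\gamma$. Then $x^2g_i\to x^2g$ smoothly, and $x^2g_i|_{TY}=e^{2u_i}\gamma_i$ with $u_i\to0$. Pull $g_i$ back by $(x,y)\mapsto(e^{\chi(x)u_i(y)}x,y)$. The convergence persists, and the boundary metric becomes $\gamma_i$. By Proposition 2.2(d), $g_i$ is equivalent to $g_{\gamma_i-\gamma}$ for large $i$. So $\gamma_i-\gamma\in M$. ∎
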